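\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=30mm, right=30mm, top=20mm, bottom=20mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{rkintro}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Weyl-invariant commutator blueprints are faithful]{A short proof that Weyl-invariant commutator blueprints are faithful}
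\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Bischof's theorem that every locally Weyl-invariant commutator blueprint of type $(4,4,4)$ is faithful. Apart from basic facts on Coxeter groups, it uses only the commutator relations and the Bruhat decomposition of $\Sp_4(\FF_2)$. With small changes it applies to blueprints of every type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and goals}

In \cite{Bi} S.~Bischof constructed uncountably many groups of Kac--Moody type over $\FF_2$ whose Weyl group is the triangle group $(4,4,4)$. With these groups he disproved the local-to-global conjecture of Tits \cite{Ti92} for $2$-spherical twin buildings, and showed that the Kac--Moody groups of this type over $\FF_2$ have no finite presentation. Most of the work goes into one statement: a certain amalgam of finite $2$-groups does not collapse. Our goal is a direct proof of that statement.

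\subsection*{Main result}

A \emph{commutator blueprint} \cite{BiRGD} is a list of commutation relations between involutions $u_\alpha$, where $\alpha$ runs over the positive roots of a Coxeter system $(W,S)$. It determines a group $U_w$ of order $2^{\ell(w)}$ for each $w\in W$. The blueprint is \emph{faithful} if these groups embed in their direct limit $U_+$. It is \emph{Weyl-invariant} if the relations are compatible with the action of $W$ on the roots, and \emph{locally Weyl-invariant} if this holds at least for pairs of roots whose walls meet. Section~\ref{sec:blueprints} contains the definitions. The main result of \cite{Bi}, in its strongest form \cite[Corollary~7.7]{Bi}, reads as follows.

\begin{thmintro}\label{thm:A}
(See Theorem~\ref{thm:main}) Every locally Weyl-invariant commutator blueprint of type $(4,4,4)$ is faithful. In particular, every Weyl-invariant one is.
\end{thmintro}

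The only earlier proof we know of is Bischof's. It exhausts $U_+$ by groups $G_0,G_1,\dots$ and shows inductively that each $G_{i+1}$ is a tree product containing $G_i$. This takes about a dozen families of auxiliary tree products and a detailed study of the roots of $W$ \cite[Sections~4--7]{Bi}. The induction is started in a separate paper \cite{BiTree}, by means of a Kac--Moody group and its twin building.

We instead construct a set on which all the groups $U_w$ act compatibly and faithfully. The groups lying over the residues of type $\{s,t\}$ form a groupoid, and this groupoid inherits a Bruhat decomposition from $\Sp_4(\FF_2)$. We assemble our set from products of Bruhat cells, with one piece for each $v\in W$. There is one condition to satisfy for each residue of rank $2$. These conditions do not interfere, because no $v$ is the longest element of two such residues.

\begin{rkintro}
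The method combines several known ideas. Proving that an amalgam does not collapse by letting it act on normal forms goes back to van der Waerden \cite{vdW48}. That buildings can be assembled from data of rank $2$, with obstructions only in spherical residues of rank $3$, is a principle of Tits \cite{Ti81} and Ronan--Tits \cite{RT87}; Lemma~\ref{lem:cells} is modelled on it. Bruhat decompositions of groupoids were studied by Norledge \cite{No17}.

The guiding picture is that of \cite{Ti86}: in a group of Kac--Moody type, $U_+$ acts on the negative building, an apartment is a fundamental domain, and the $U_w$ are the stabilizers of its chambers. So the $U_w$ form a complex of groups, and Section~\ref{sec:main} is an algebraic substitute for the developability theorem in non-positive curvature \cite[II.12.28]{BH99}. Complexes of groups were applied to right-angled twin buildings by R\'emy and Ronan \cite{RR06}. Our proof does not rely on any result mentioned in this remark.
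\end{rkintro}

\subsection*{Consequences}

Bischof asks in \cite[Remark~1]{Bi} for further types in which his theorem holds. Our argument extends to all of them.

\begin{thmintro}\label{thm:B}
(See Section~\ref{sec:types}) Every locally Weyl-invariant commutator blueprint, of any type, is faithful.
\end{thmintro}

A blueprint is \emph{integrable} if it records the commutation relations of an RGD-system over $\FF_2$. By \cite[Theorem~A]{BiRGD} this happens exactly when it is faithful and Weyl-invariant. Hence we obtain:

\begin{corintro}\label{cor:C}
A commutator blueprint is integrable if and only if it is Weyl-invariant.
\end{corintro}

\begin{rkintro}
The three results recalled in the first paragraph depend on \cite[Sections~4--7]{Bi} only through the case $(4,4,4)$ of Corollary~\ref{cor:C}. Bischof also uses his tree products to show that $U_+$ is not finitely generated. We do not reprove that additional result.
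\end{rkintro}

\subsection*{Overview}

Sections~\ref{sec:prelim} and~\ref{sec:blueprints} collect standard facts and the definitions. The proof of Theorem~\ref{thm:A} consists of a local part (Section~\ref{sec:local}) and the construction of the action (Section~\ref{sec:main}). Section~\ref{sec:types} treats the other types and is not needed for Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Coxeter systems}

Let $(W,S)$ be a Coxeter system of finite rank with length function $\ell$, and write $m_{st}$ for the order of $st$. For $J\subseteq S$ put $W_J:=\langle J\rangle$. The cosets $wW_J$ are the \emph{$J$-residues}. If $W_J$ is finite, we call $J$ \emph{spherical} and write $r_J$ for the longest element of $W_J$. A \emph{descent} of $v\in W$ is an $s\in S$ with $\ell(vs)<\ell(v)$. We use two facts from \cite[Section~2.3]{AB08}.
\begin{enumerate}[label=(W\arabic*)]
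\item Each $J$-residue has a unique shortest element $w$, and $\ell(wz)=\ell(w)+\ell(z)$ for all $z\in W_J$. Such an element $w$ is called \emph{$J$-reduced}.
\item The set $J$ of descents of an element $v$ is spherical, and $v=wr_J$ for some $J$-reduced $w$.
\end{enumerate}

\begin{convention}
Except in Section~\ref{sec:types}, the system $(W,S)$ is of \emph{type $(4,4,4)$}: we have $|S|=3$ and $m_{st}=4$ for $s\neq t$.
\end{convention}

Thus $J$ is spherical exactly when $|J|\le 2$. For $J=\{s,t\}$ the element $r_J=stst=tsts$ has two reduced expressions, and every other element of $W_J$ has one.

\subsection*{Roots}

Put $\alpha_s:=\{w\in W\mid \ell(sw)>\ell(w)\}$ for $s\in S$. The \emph{roots} are the sets $\alpha=v\alpha_s$ with $v\in W$, and we write $r_\alpha:=vsv^{-1}$ and $-\alpha:=W\setminus\alpha$. Let $\Phi(w)$ be the set of roots that contain $1$ but not $w$.

A reduced expression $w=s_1\cdots s_k$ gives a \emph{minimal gallery} $\Gamma=(c_0,\dots,c_k)$, where $c_i=s_1\cdots s_i$. These galleries form the set $\Min(w)$. The roots $\alpha_i:=c_{i-1}\alpha_{s_i}$ list $\Phi(w)$ without repetition, and $c_j\in\alpha_i$ if and only if $j<i$. The indices define a total order $\le_\Gamma$ on $\Phi(w)$. In particular,
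\begin{equation}\label{eq:phi}
\Phi(wz)=\Phi(w)\sqcup w\Phi(z)\qquad\text{if }\ell(wz)=\ell(w)+\ell(z).
\end{equation}
For $\alpha,\beta\in\Phi(w)$, the interval $(\alpha,\beta)$ consists of the roots $\gamma\neq\alpha,\beta$ with $\alpha\cap\beta\subseteq\gamma$ and $(-\alpha)\cap(-\beta)\subseteq-\gamma$. If $i\le j$, a root in $(\alpha_i,\alpha_j)$ contains $c_0$ and $c_{i-1}$ but not $c_j$. Therefore
\begin{equation}\label{eq:interval}
(\alpha_i,\alpha_j)\subseteq\{\alpha_m\mid i<m<j\}.
\end{equation}

\subsection*{The group $\Sp_4(\FF_2)$}

Let $J\subseteq S$ have two elements, and let $G=\Sp_4(\FF_2)$ be the Chevalley group of type $C_2$ over $\FF_2$. We identify its Weyl group with $W_J$ and its roots with the $z\alpha_s$ for $z\in W_J$, $s\in J$. The positive ones form $\Phi(r_J)$. Each root group is generated by an involution $e_\alpha$. The torus is trivial, so $W_J$ is a subgroup of $G$, and $ze_\alpha z^{-1}=e_{z\alpha}$. Let
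\[ B_+:=\langle e_\alpha\mid\alpha\in\Phi(r_J)\rangle\qquad\text{and}\qquad B:=r_JB_+r_J \]
be the two opposite Borel subgroups. Chevalley's commutator formula and the Bruhat decomposition give the following \cite[Chapters~5, 7 and~8]{Ca72}.
\begin{enumerate}[label=(G\arabic*)]
\item Let $\alpha_1,\dots,\alpha_4$ be the list of roots given by some $\Gamma\in\Min(r_J)$. Then $[e_{\alpha_1},e_{\alpha_4}]=e_{\alpha_2}e_{\alpha_3}$, all other pairs of the $e_{\alpha_i}$ commute, and $|B_+|=16$.
\item We have $G=\bigsqcup_{z\in W_J}B_+zB$ and $B_+\cap zBz^{-1}=\langle e_\alpha\mid\alpha\in\Phi(z)\rangle$.
\item We have $G=\bigsqcup_{z\in W_J}BzB$. For $s\in J$ the set $B\cup BsB$ is a group in which $B$ has index $3$.
\item If $\ell(zz')=\ell(z)+\ell(z')$, then $BzB\cdot Bz'B=Bzz'B$. Moreover, for each $k\in Bzz'B$, the elements $h\in BzB$ with $h^{-1}k\in Bz'B$ form a single left coset of $B$.
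\end{enumerate}
The second half of (G4) follows from the first by counting, as $|BzB/B|=2^{\ell(z)}$.

\subsection*{Groupoids}

All our groupoids have $W$ as their set of objects. An arrow $p$ has a source $\sigma(p)$ and a target $\tau(p)$, and $pq$ is defined when $\tau(p)=\sigma(q)$. For a groupoid $\cP$, a \emph{$\cP$-set} is a set $\Omega$ with a map $\tau\colon\Omega\to W$ and a product $\omega p\in\Omega$, defined when $\tau(\omega)=\sigma(p)$. We require that $\tau(\omega p)=\tau(p)$, that $(\omega p)q=\omega(pq)$, and that identity arrows act trivially. Isomorphisms of $\cP$-sets preserve $\tau$ and the product.

Let $\cB$ be a subgroupoid of $\cP$, let $\Omega$ be a $\cB$-set, and let $C\subseteq\cP$ satisfy $\cB C\cB=C$. We define $\Omega\otimes C$ to be the set of pairs $(\omega,p)\in\Omega\times C$ with $\tau(\omega)=\sigma(p)$, modulo the identifications $(\omega b,p)\sim(\omega,bp)$ for $b\in\cB$. The class of $(\omega,p)$ is written $\omega\otimes p$. The rule $(\omega\otimes p)q:=\omega\otimes pq$ makes $\Omega\otimes C$ a $\cB$-set, and it makes $\Omega\otimes\cP$ a $\cP$-set. We have $\Omega\otimes\cB\cong\Omega$, and an isomorphism $\Omega\to\Omega'$ induces an isomorphism $\Omega\otimes C\to\Omega'\otimes C$. Iterated products are bracketed from the left.

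\section{Commutator blueprints}\label{sec:blueprints}

The definitions in this section are those of \cite{BiRGD} and \cite[Section~3]{Bi}. Let $\cM$ be a family of subsets $M^\Gamma_{\alpha,\beta}\subseteq(\alpha,\beta)$, one for each $w\in W$, each $\Gamma\in\Min(w)$ and each pair $\alpha\le_\Gamma\beta$ in $\Phi(w)$. Let $U_w$ be the group with generators $u_\alpha$, $\alpha\in\Phi(w)$, and relations
\[ u_\alpha^2=1,\qquad [u_\alpha,u_\beta]=\prod_{\gamma\in M^\Gamma_{\alpha,\beta}}u_\gamma\qquad(\Gamma\in\Min(w),\ \alpha\le_\Gamma\beta), \]
where the factors appear in the order $\le_\Gamma$.

\begin{definition}
The family $\cM$ is a \emph{commutator blueprint} if it has the following properties.
\begin{enumerate}[label=(CB\arabic*)]
\item If $\Gamma'$ is an initial segment of $\Gamma$ and $\alpha\le_{\Gamma'}\beta$, then $M^{\Gamma'}_{\alpha,\beta}=M^\Gamma_{\alpha,\beta}$.
\item If $|J|=2$ and $\Gamma\in\Min(r_J)$ gives the list $\alpha_1,\dots,\alpha_4$, then $M^\Gamma_{\alpha_1,\alpha_4}=\{\alpha_2,\alpha_3\}$ and all other sets $M^\Gamma_{\alpha_i,\alpha_j}$ are empty.
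\item Each group $U_w$ has order $2^{\ell(w)}$.
\end{enumerate}
\end{definition}

Let $\cM$ be a commutator blueprint and suppose that $\ell(ws)>\ell(w)$. By (CB1), the rule $u_\alpha\mapsto u_\alpha$ defines a homomorphism $U_w\to U_{ws}$. The one new generator normalizes the image by \eqref{eq:interval}, so the image has index at most $2$. By (CB3) the homomorphism is injective, and we treat it as an inclusion. The direct limit (colimit) of the groups $U_w$ along these inclusions is denoted by $U_+$.

If $R$ is a finite residue with longest element $v$, we put $U_R:=U_v$. Then $U_x\le U_R$ for all $x\in R$, and so $U_{R'}\le U_R$ for all residues $R'\subseteq R$.

For $\Gamma=(c_0,\dots,c_k)\in\Min(w)$ and $s\in S$ with $\ell(sw)>\ell(w)$, put $s\Gamma:=(1,sc_0,\dots,sc_k)\in\Min(sw)$. Consider the equations
\begin{equation}\label{eq:weyl}
M^{s\Gamma}_{s\alpha,s\beta}=sM^\Gamma_{\alpha,\beta}\qquad(\alpha\le_\Gamma\beta).
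\end{equation}

\begin{definition}
The blueprint $\cM$ is
\begin{enumerate}[label=(\alph*)]
\item \emph{faithful} if $U_w\to U_+$ is injective for every $w\in W$;
\item \emph{Weyl-invariant} if all the equations \eqref{eq:weyl} hold;
\item \emph{locally Weyl-invariant} if \eqref{eq:weyl} holds whenever $r_\alpha r_\beta$ has finite order.
\end{enumerate}
\end{definition}

In \cite{Bi} invariance is also required when $s$ is removed from the start of a gallery. This gives the same equations, read backwards.

\section{Local Bruhat decompositions}\label{sec:local}

\begin{convention}
From now on $\cM$ is a locally Weyl-invariant commutator blueprint.
\end{convention}

We first compare each residue of rank $2$ with the group $G$.

\begin{lemma}\label{lem:residue}
Let $|J|=2$, let $w$ be $J$-reduced and put $R=wW_J$. There is an epimorphism $\pi_R\colon U_R\to B_+$ such that $\pi_R^{-1}(B_+\cap zBz^{-1})=U_{wz}$ for all $z\in W_J$.
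\end{lemma}

\begin{proof}
\emph{Claim 1: The rule $u_\alpha\mapsto u_{w\alpha}$ defines a homomorphism $U_{r_J}\to U_R$.}

Fix a reduced expression $w=s_1\cdots s_k$. For $\Gamma\in\Min(r_J)$ put $w\Gamma:=s_1(\cdots(s_k\Gamma))\in\Min(wr_J)$; each step increases the length by (W1). If $\alpha\le_\Gamma\beta$, then $r_\alpha r_\beta\in W_J$ has finite order, as do its conjugates. Applying \eqref{eq:weyl} $k$ times gives $M^{w\Gamma}_{w\alpha,w\beta}=wM^\Gamma_{\alpha,\beta}$. Since $\alpha\mapsto w\alpha$ also respects the orders, it sends the defining relations of $U_{r_J}$ to defining relations of $U_R$.

\emph{Claim 2: The subgroup $U_w$ is normal in $U_R$.}

Let $\alpha\in\Phi(w)$, $\beta\in w\Phi(r_J)$ and $\gamma\in(\alpha,\beta)$. The two galleries $\Gamma,\Gamma'\in\Min(r_J)$ induce opposite orders on $\Phi(r_J)$. So $w\Gamma$ and $w\Gamma'$ induce opposite orders on $w\Phi(r_J)$. By \eqref{eq:interval}, the root $\gamma$ strictly precedes $\beta$ for both $w\Gamma$ and $w\Gamma'$. Hence $\gamma\notin w\Phi(r_J)$, and $\gamma\in\Phi(w)$ by \eqref{eq:phi}. Thus $[u_\alpha,u_\beta]\in U_w$, which proves the claim.

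\emph{Claim 3: The rule $u_\alpha\mapsto e_\alpha$ defines an isomorphism $U_{r_J}\to B_+$.}

It defines an epimorphism by (CB2) and (G1), and both groups have order $16$.

The composite $U_{r_J}\to U_R\to U_R/U_w$ is onto by \eqref{eq:phi}, hence bijective by (CB3). With Claim~3 we obtain an epimorphism $\pi_R\colon U_R\to B_+$ with kernel $U_w$ that sends $u_{w\alpha}$ to $e_\alpha$ for $\alpha\in\Phi(r_J)$. The group $U_{wz}$ contains this kernel, and its image is $B_+\cap zBz^{-1}$ by \eqref{eq:phi} and (G2).
\end{proof}

\begin{definition}
For spherical $J\subseteq S$, let $\cP_J$ be the following groupoid. Its arrows are the triples $(x,g,y)$, where $x$ and $y$ lie in a common $J$-residue $R$ and $g\in U_R$. Such an arrow has source $x$ and target $y$, and
\[ (x,g,y)(y,g',y'):=(x,gg',y'). \]
Note that $\cP_I\subseteq\cP_J$ for $I\subseteq J$. We put
\[ \cB:=\cP_\emptyset=\{(x,g,x)\mid x\in W,\ g\in U_x\},\qquad \cP_s:=\cP_{\{s\}},\qquad C(s):=\cP_s\setminus\cB. \]
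\end{definition}

\begin{proposition}\label{prop:bruhat}
Let $|J|=2$. There is a partition $\cP_J=\bigsqcup_{z\in W_J}C_J(z)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $C_J(1)=\cB$ and $C_J(s)=C(s)$ for $s\in J$.
\item If $\ell(zz')=\ell(z)+\ell(z')$, then $C_J(z)C_J(z')=C_J(zz')$. A factorization $p=qq'$ with $q\in C_J(z)$ and $q'\in C_J(z')$ is unique up to replacing $(q,q')$ by $(qb,b^{-1}q')$ with $b\in\cB$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $J$-residue $R$, with shortest element $w$, put
\[ \rho(wa,g,wa'):=a^{-1}\pi_R(g)\,a'\in G\qquad(a,a'\in W_J,\ g\in U_R). \]
This defines a map $\rho\colon\cP_J\to G$ with $\rho(pq)=\rho(p)\rho(q)$. Let $C_J(z):=\rho^{-1}(BzB)$. These sets partition $\cP_J$ by (G3).

The condition $\rho(wa,g,wa')\in B$ says that $\pi_R(g)a'B=aB$. By (G2) and Lemma~\ref{lem:residue} it holds if and only if $a=a'$ and $g\in U_{wa}$. Thus $C_J(1)=\cB$. We deduce that, for each $x\in W$, the map
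\begin{equation}\label{eq:cosets}
\{p\cB\mid p\in\cP_J,\ \sigma(p)=x\}\to G/B,\qquad p\cB\mapsto\rho(p)B
\end{equation}
is well defined and injective. It is also onto. Indeed, write $x=wa$ as above and let $h\in G$. By (G2) there are $g\in U_R$ and $a'\in W_J$ with $ahB=\pi_R(g)a'B$, and then $hB=\rho(x,g,wa')B$.

Now let $s\in J$ and $x\in W$, and let $y$ be the longer of $x$ and $xs$. Each arrow of $\cP_s$ with source $x$ has the form $(x,1,y)(y,g,y)(y,1,x')$ with $g\in U_y$ and $x'\in\{y,ys\}$. So $\rho$ maps it into $\langle s\rangle B\langle s\rangle\subseteq B\cup BsB$. These arrows form $1+[U_y:U_{ys}]=3$ cosets $p\cB$, and $B\cup BsB$ consists of $3$ cosets of $B$. As \eqref{eq:cosets} is bijective, we get $\rho^{-1}(B\cup BsB)=\cP_s$. This proves (a).

In (b), the inclusion $C_J(z)C_J(z')\subseteq C_J(zz')$ follows from (G4). Let $p\in C_J(zz')$. Its factorizations correspond to the arrows $q\in\cP_J$ with
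\[ \sigma(q)=\sigma(p),\qquad \rho(q)\in BzB,\qquad \rho(q)^{-1}\rho(p)\in Bz'B. \]
By (G4) and the bijection \eqref{eq:cosets}, these arrows form exactly one coset $q\cB$.
\end{proof}

By (b) we have $\cB C_J(z)\cB=C_J(z)$. Repeated use of (b) also shows that, for each $\cB$-set $\Omega$ and each reduced expression $z=s_1\cdots s_k$ in $W_J$, multiplication of arrows gives an isomorphism of $\cB$-sets
\begin{equation}\label{eq:factor}
\Omega\otimes C(s_1)\otimes\cdots\otimes C(s_k)\;\cong\;\Omega\otimes C_J(z).
\end{equation}

\section{Main result}\label{sec:main}

We shall construct $\cB$-sets $\Omega_v$ for $v\in W$, together with isomorphisms
\[ \mu_{v,s}\colon\Omega_v\otimes C(s)\to\Omega_{vs}\qquad\text{for }\ell(vs)>\ell(v). \]
Given such data, let $|J|=2$, let $w$ be $J$-reduced and let $z=s_1\cdots s_k$ be a reduced expression in $W_J$. Applying \eqref{eq:factor} and then $\mu_{w,s_1},\mu_{ws_1,s_2},\dots$ in turn, we obtain an isomorphism
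\begin{equation}\label{eq:theta}
\Omega_w\otimes C_J(z)\;\cong\;\Omega_w\otimes C(s_1)\otimes\cdots\otimes C(s_k)\longrightarrow\Omega_{wz}.
\end{equation}
For $z=1$ this is the map $\omega\otimes b\mapsto\omega b$.

\begin{lemma}\label{lem:cells}
There are $\cB$-sets $\Omega_v$ and isomorphisms $\mu_{v,s}$ such that $\Omega_1=\cB$ and such that the maps \eqref{eq:theta} do not depend on the reduced expression of $z$.
\end{lemma}

\begin{proof}
Only $z=r_J$ imposes a condition. Put $\Omega_1:=\cB$. By induction on $\ell(v)\geq 1$ we define $\Omega_v$ and the maps $\mu_{vs,s}$ for all descents $s$ of $v$. Choose a descent $s$, put $\Omega_v:=\Omega_{vs}\otimes C(s)$ and let $\mu_{vs,s}$ be the identity.

By (W2) there is at most one further descent $t$. If there is one, then $v=wr_J$, where $J=\{s,t\}$ and $w$ is $J$-reduced. So $vs=wtst$ and $vt=wsts$. The maps defined so far give two isomorphisms
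\begin{align*}
f&\colon\Omega_w\otimes C_J(r_J)\cong\Omega_w\otimes C(t)\otimes C(s)\otimes C(t)\otimes C(s)\longrightarrow\Omega_{vs}\otimes C(s)=\Omega_v,\\
f'&\colon\Omega_w\otimes C_J(r_J)\cong\Omega_w\otimes C(s)\otimes C(t)\otimes C(s)\otimes C(t)\longrightarrow\Omega_{vt}\otimes C(t).
\end{align*}
Put $\mu_{vt,t}:=f\circ(f')^{-1}$. Then both reduced expressions of $r_J$ give the map $f$ in \eqref{eq:theta}. Every residue of rank $2$ is dealt with in this way when its longest element is reached.
\end{proof}

Fix such data and let $\Omega$ be the $\cB$-set $\bigsqcup_{v\in W}\Omega_v$.

\begin{lemma}\label{lem:actions}
For each $J\subseteq S$ with $|J|=2$, the action of $\cB$ on $\Omega$ extends to an action of $\cP_J$. This can be done so that, for each $s\in S$, the resulting action of $\cP_s$ is the same for all $J$ containing $s$.
\end{lemma}

\begin{proof}
Let $w$ be $J$-reduced. The sets $C_J(z)$ partition $\cP_J$, so the maps \eqref{eq:theta} combine to an isomorphism of $\cB$-sets
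\[ \theta_w\colon\Omega_w\otimes\cP_J\to\bigsqcup_{z\in W_J}\Omega_{wz}. \]
The left side is a $\cP_J$-set, and we transport this structure to the right side. Doing so for all $w$, we make $\Omega$ a $\cP_J$-set.

Let $s\in J$ and $\ell(vs)>\ell(v)$. Write $v=wz$, where $w$ is $J$-reduced and $z\in W_J$. By Lemma~\ref{lem:cells} we may compute $\theta_w$ on $\Omega_w\otimes C_J(zs)$ with a reduced expression ending in $s$. For $\omega=\theta_w(\eta\otimes q)\in\Omega_v$ and $p\in C(s)$ with $\sigma(p)=\tau(\omega)$, this gives
\[ \omega p=\theta_w(\eta\otimes qp)=\mu_{v,s}(\omega\otimes p). \]
Hence $\omega p$ is independent of $J$ for $\omega\in\Omega_v$ and $p\in\cP_s=\cB\sqcup C(s)$. Every element of $\Omega_{vs}$ is such a product $\omega p$, because $\mu_{v,s}$ is onto. For $p'\in\cP_s$ we then have $(\omega p)p'=\omega(pp')$, which is again independent of $J$.
\end{proof}

\begin{theorem}\label{thm:main}
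Every locally Weyl-invariant commutator blueprint of type $(4,4,4)$ is faithful.
\end{theorem}

\begin{proof}
For $s\in S$ and $\omega\in\Omega$ with $\tau(\omega)=x$, put $\omega^s:=\omega\,(x,1,xs)$. This is unambiguous by Lemma~\ref{lem:actions}. For $s\neq t$, computing in $\cP_{\{s,t\}}$ shows that a word in $s$ and $t$ with value $z$ acts by $\omega\mapsto\omega\,(x,1,xz)$. So the Coxeter relations hold, and we have a right action $\omega\mapsto\omega^w$ of $W$ on $\Omega$. It satisfies $\tau(\omega^w)=\tau(\omega)w$.

Put $X_w:=\{\omega\in\Omega\mid\tau(\omega)=w\}$. The group $U_w$ acts on $X_w$ through the arrows $(w,g,w)\in\cB$. This action is faithful, since $g$ sends $(w,1,w)\in\Omega_1$ to $(w,g,w)$. If $\ell(ws)>\ell(w)$ and $g\in U_w$, then
\[ (w,g,w)(w,1,ws)=(w,1,ws)(ws,g,ws)\qquad\text{in }\cP_s. \]
So the bijection $X_w\to X_{ws}$, $\omega\mapsto\omega^s$, is $U_w$-equivariant.

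Now transport the action of each $U_w$ to $X_1$ along the bijection $X_1\to X_w$, $\omega\mapsto\omega^w$. We obtain faithful actions of all the groups $U_w$ on $X_1$. Since $\omega^{ws}=(\omega^w)^s$, they are compatible with the inclusions $U_w\le U_{ws}$. They therefore factor through an action of $U_+$, and each map $U_w\to U_+$ is injective.
\end{proof}

\section{Other types}\label{sec:types}

Commutator blueprints are defined in \cite[Section~3]{BiRGD} for Coxeter systems of finite rank with $m_{st}\in\{2,3,4,6,\infty\}$ for $s\neq t$, where each edge labelled $6$ carries a direction. The only change to Section~\ref{sec:blueprints} is in (CB2). For each spherical $J$ with $|J|=2$, it now prescribes the commutator relations of the Chevalley group of type $A_1\times A_1$, $A_2$, $C_2$ or $G_2$ over $\FF_2$. In the last case the direction specifies the long simple root.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
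We repeat Sections~\ref{sec:local} and~\ref{sec:main}, letting $J$ run over all non-empty spherical subsets of $S$. Each $W_J$ is the Weyl group of a Chevalley group $G$ over $\FF_2$, which we choose to match the given directions. Facts (G2)--(G4) hold for $G$. The group $B_+$ has order $2^{\ell(r_J)}$ and is presented by the relations $e_\alpha^2=1$ together with Chevalley's commutator relations \cite[Chapters~5 and~8]{Ca72}. Three steps need an addition.

\emph{Claim 2 of Lemma~\ref{lem:residue}.} We need two galleries in $\Min(r_J)$ that induce opposite orders. Take any $(c_0,\dots,c_n)\in\Min(r_J)$ together with $(c_nr_J,\dots,c_0r_J)$.

\emph{Claim 3 of Lemma~\ref{lem:residue}.} The two groups have the same order, so it suffices to check that the $u_\alpha$ satisfy Chevalley's commutator relations in $U_{r_J}$. For $|J|\le2$ this holds by (CB2). In general, the relation for $\alpha\neq\beta$ involves only positive roots of $G$ in the plane spanned by $\alpha$ and $\beta$. By \cite[VI, \S1, Proposition~24]{Bo02} the positive roots in this plane form a set $y\Phi(r_I)$, where $I\subseteq J$, $|I|=2$ and $y\in W_J$ is $I$-reduced. Conjugation by $y^{-1}$ turns the relation into one between the $e_\gamma$ with $\gamma\in\Phi(r_I)$. That relation holds in $U_{r_I}$ by the case of rank $2$. By Claim~1, the original relation holds in $U_{yr_I}\le U_{r_J}$.

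\emph{Lemma~\ref{lem:cells}.} Any two reduced expressions of an element are related by braid moves \cite[Theorem~2.33]{AB08}. So it suffices to ensure, for each $v\in W$, the following condition.
\begin{enumerate}[label=$(*_v)$]
\item If $v=yr_I$, where $I$ is spherical, $|I|=2$ and $y$ is $I$-reduced, then both reduced expressions of $r_I$ give the same map $\Omega_y\otimes C_I(r_I)\to\Omega_v$.
\end{enumerate}
In the inductive step, let $J$ be the set of descents of $v$ and write $v=wr_J$. By induction and braid moves, \eqref{eq:theta} is already defined and independent of the reduced expression for all $z\in W_J\setminus\{r_J\}$. Put $\Omega_v:=\Omega_w\otimes C_J(r_J)$, and for $s\in J$ let $\mu_{vs,s}$ be the composite
\[ \Omega_{vs}\otimes C(s)\cong\Omega_w\otimes C_J(r_Js)\otimes C(s)\cong\Omega_w\otimes C_J(r_J). \]
Then every reduced expression of $r_J$ gives the identity in \eqref{eq:theta}. In the situation of $(*_v)$ we have $I\subseteq J$ and $y=wz$ with $z=r_Jr_I$. Each $\omega\in\Omega_y$ is the image under \eqref{eq:theta} of some $\eta\otimes q\in\Omega_w\otimes C_J(z)$. Both maps in $(*_v)$ then send $\omega\otimes p$ to $\eta\otimes qp$, so they agree.

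The proofs of Proposition~\ref{prop:bruhat}, Lemma~\ref{lem:actions} and Theorem~\ref{thm:main} are unchanged. In the last one, $s^2=1$ is checked in $\cP_s$, and pairs with $m_{st}=\infty$ impose no relation.
\end{proof}

\end{document}
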